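\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand \bbp {\mathbb P}
\newcommand \bbz {\mathbb Z}
\newcommand \rank {\mathrm{rank}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remk}[Thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The Shape of Gorenstein $h$-Vectors in Fixed Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study how early the $h$-vector of an Artinian Gorenstein
algebra can begin to decrease, when the codimension $r$ is fixed and the socle
degree $e$ is large.  Migliore, Nagel and Zanello showed that it cannot
decrease before a degree of order $e^{1/(r-2)}$.  We prove that this exponent
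is correct up to an absolute constant factor, and that beyond it the shape of
the $h$-vector is unrestricted: for $r>100$, the differences $h_{j+1}-h_j$ can
be prescribed arbitrarily, subject to $|h_{j+1}-h_j|\leq e^3$, in the whole
range $e^{100/r}\leq j\leq e/2-1$.  We also show that already in codimension
six a descent can occur in degree $O(e^{2/3})$.  In the last section we deduce
that, in fixed codimension, the $h$-vector can be constant in almost all
degrees while the Weak Lefschetz Property fails throughout that range.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Stanley \cite{St} that the $h$-vector
$(1,h_1,\ldots,h_e)$ of a graded Artinian Gorenstein algebra is unimodal when
the codimension $r=h_1$ is at most three, but not in general.  Bernstein and
Iarrobino \cite{BI} found a non-unimodal example in codimension five, Boij and
Laksov \cite{BL} gave further families, and Boij \cite{Bo} showed that the
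number of valleys can be arbitrarily large.  Describing the Gorenstein
$h$-vectors of a given codimension is a long-standing problem.  This paper is
concerned with one part of it: if $r$ is fixed and the socle degree $e$ is
large, in which degrees can unimodality fail, and how badly?

The closest earlier result is due to Migliore, Nagel and Zanello \cite{MNZ}.
They proved that for given $r$ and $i$ there is a number $e_0(r,i)$ such that
all Gorenstein $h$-vectors of codimension $r$ and socle degree
$e\geq e_0(r,i)$ satisfy $h_0\leq h_1\leq\cdots\leq h_{i+1}$.  Their value of
$e_0(r,i)$ has order $i^{r-2}$.  Equivalently, let $\tau(r,e)$ be the least
$j\leq e/2-1$ such that $h_j>h_{j+1}$ for some Gorenstein $h$-vector of
codimension $r$ and socle degree $e$.  Then their theorem gives
\[
\tau(r,e)\geq e^{1/(r-2)}-r \qquad \hbox{for } r\geq 4.
\]
On the other hand, in the families of fixed codimension that we have found in
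the literature, the descents occur in degrees comparable to $e$.  So there is a
wide gap between the theorem and the examples.  They leave open the possibility
that $e_0(r,i)$ could be taken linear in $i$, that is, that a fixed positive
proportion of every Gorenstein $h$-vector of codimension $r$ is
non-decreasing.  We will show that this is false, and that the theorem of
\cite{MNZ} is much closer to the truth than these examples suggest.

In section \ref{prelim sect} we recall the facts that we need and set up our
basic construction.  It produces a bigraded Gorenstein algebra from a linear
system of bidegree $(w,1)$ on $\bbp^2\times\bbp^{s-1}$, where $w$ is large.
In section \ref{six sect} we apply it to the simplest such system, and obtain
\[
\tau(r,e)<4e^{2/3}+12 \qquad \hbox{for all } r\geq 6,\ e\geq 600
\]
(Theorem \ref{six}).  Thus there is no linear range of unimodality in any
codimension $r\geq 6$.

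To go further we need linear systems whose dimension is linear in $s$ and
independent of $w$, but whose powers become complete very quickly.  These are
constructed in section \ref{generation sect} (Proposition \ref{generation}),
which is the technical heart of the paper.

Section \ref{main sect} contains our main result (Theorem \ref{main} and
Corollary \ref{main r}).  Let $r>100$ and let $e$ be sufficiently large.  We
show that for {\em any} integers $\varepsilon_j$ with
$|\varepsilon_j|\leq e^3$ there is a Gorenstein $h$-vector of codimension $r$
and socle degree $e$ such that
\begin{equation}\label{intro eq}
h_{j+1}-h_j=\varepsilon_j \qquad \hbox{for all } j \hbox{ with }
e^{100/r}\leq j\leq e/2-1.
\end{equation}
In particular
\[
e^{1/(r-2)}-r\ \leq\ \tau(r,e)\ \leq\ e^{100/r}+1 ,
\]
and every valid choice of $e_0(r,i)$ exceeds $i^{r/100}$ for $i\gg0$
(Corollary \ref{threshold}).  This determines the exponent in the problem up to
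an absolute constant factor.  It also follows that, apart from symmetry and
from a vanishing proportion of degrees at the two ends, the entries of a
Gorenstein $h$-vector of fixed codimension can appear in any order at all
(Corollary \ref{order}).  In section \ref{WLP sect} we look at the case
$\varepsilon_j=0$, where the behavior is very different from what is known in
codimension three.

Several ingredients have their origin in earlier work.  Our algebras have
Hilbert functions of the form $B(j)+B(e-j)$, with $B$ approximately convex.
This is the mechanism of Stanley's trivial extensions \cite{St}, on which the
examples of \cite{BI,BL,Bo} also build.  The new point is that this formula can
be made to hold from a very low degree on, with a bounded number of variables.
Lemma \ref{points} is a form of the theorem of Harima \cite{H} on SI-sequences,
and the proof of Lemma \ref{digits} uses the second moment method of Erd\H{o}s
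and R\'enyi \cite{ER}.

We should also say what is not proved here.  We do not find the exact exponent
of $\tau(r,e)$, and the constant $100$ has not been optimized.  Nor do we know
whether $\tau(5,e)$ is linear in $e$.

\section{Preliminaries}\label{prelim sect}

Throughout, $K$ is an infinite field of any characteristic.  Let $R$ be a
standard graded polynomial ring over $K$, and let $\Phi:R_e\rightarrow K$ be a
non-zero linear map.  Define a homogeneous ideal $I$ by
\[
I_j=\{f\in R_j \,:\, \Phi(fR_{e-j})=0\}.
\]
By Macaulay duality (see \cite{IK}), $A_\Phi=R/I$ is an Artinian Gorenstein
algebra of socle degree $e$.  Its Hilbert function $h_j(A_\Phi)$ is the rank of
the pairing $R_j\times R_{e-j}\rightarrow K$ given by
$(f,f')\mapsto\Phi(ff')$.  By the {\em codimension} we mean $h_1$, which is at
most the number of variables of $R$.

The first two lemmas are well known, and we include their short proofs.

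\begin{Lem}\label{sum}
Let $A'=A_{\Phi'}$ and $A''=A_{\Phi''}$ have the same socle degree $e\geq 2$.
Then there is an Artinian Gorenstein algebra $A=A'\#A''$ of socle degree $e$
such that
\[
A_j=A'_j\oplus A''_j \qquad \hbox{for } 0<j<e.
\]
For $0<j<e-1$, multiplication by a linear form $L=L'+L''$ from $A_j$ to
$A_{j+1}$ is the direct sum of $\times L'$ and $\times L''$.
\end{Lem}

\begin{proof}
Write $A'$ and $A''$ as quotients of $R'$ and $R''$, in disjoint sets of
variables.  Define $\Phi$ on $(R'\otimes R'')_e$ to be $\Phi'$ on $R'_e$,
$\Phi''$ on $R''_e$, and zero on every monomial involving both sets of
variables.  All such mixed monomials vanish in $A=A_\Phi$, and for $0<j<e$ the
pairing in degree $j$ is the direct sum of the two given pairings.  Both
assertions follow.
\end{proof}

\begin{Remk}\label{pad}
Taking $A''=K[z]/(z^{e+1})$ adds $1$ to each of $h_1,\ldots,h_{e-1}$.  So we
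may always increase the codimension without changing the differences
$h_{j+1}-h_j$ for $0<j<e-1$.
\end{Remk}

Recall that an {\em $O$-sequence} is the Hilbert function of a standard graded
algebra.  We will only need the following case of Macaulay's characterization
(\cite{BH}, section 4.2).  A sequence of non-negative integers is an
$O$-sequence if, for some $n$ and some $i\geq1$,
\begin{equation}\label{macaulay}
c_j=\binom{n+j-1}{j} \ \hbox{ for } j\leq i, \qquad
\binom{n+i}{i+1}\geq c_{i+1}\geq c_{i+2}\geq\cdots.
\end{equation}

\begin{Lem}\label{points}
Let $(c_j)$ be an $O$-sequence with $c_1=n$ and $c_j=0$ for $j>e/2$.  Then
there is an Artinian Gorenstein algebra of socle degree $e$ and codimension
$n+1$ with $h_j=c_0+\cdots+c_j$ for all $j\leq e/2$.
\end{Lem}

\begin{proof}
By \cite{GMR}, there is a finite set $Z\subset\bbp^n$ of $K$-rational points
with Hilbert function $H_Z(j)=c_0+\cdots+c_j$.  Fix coordinate vectors for
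these points, and let $\Phi$ be the sum of the corresponding evaluations in
degree $e$.  If $j\leq e/2$ then $H_Z(e-j)=|Z|$, so the forms of degree $e-j$
take arbitrary values on $Z$.  Hence a form of degree $j$ vanishes in $A_\Phi$
if and only if it vanishes on $Z$.
\end{proof}

We now introduce some notation that will be used in the rest of the paper.  Let
\[
S=K[x_0,x_1,x_2], \qquad P=K[y_1,\ldots,y_s].
\]

\begin{Lem}\label{pairing}
Let $0\leq d\leq d'$ and $0\leq a\leq a'$.  For a general linear map
$\varphi:S_{d+d'}\otimes P_{a+a'}\rightarrow K$, the pairing
\[
(S_d\otimes P_a)\times(S_{d'}\otimes P_{a'})\rightarrow K,
\qquad (f,f')\mapsto\varphi(ff'),
\]
has no kernel on the left.
\end{Lem}

\begin{proof}
The condition is open, so it is enough to find one $\varphi$.  Since $K$ is
infinite, we can choose points $z_1,\ldots,z_N\in K^3\times K^s$, with
$x_0y_1\neq0$ at each of them, such that the evaluations at these points form a
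basis of the dual of $S_d\otimes P_a$.  Let $\varphi$ be the sum of the
evaluations at the $z_l$.  Given $0\neq f\in S_d\otimes P_a$, choose $l$ with
$f(z_l)\neq0$, and choose $g\in S_d\otimes P_a$ that is non-zero at $z_l$ and
zero at the other points.  Then
$\varphi(f\cdot x_0^{d'-d}y_1^{a'-a}g)\neq0$.
\end{proof}

\begin{Def}\label{construction}
Let $U\subset S_w\otimes P_1$ be a subspace with basis $p_1,\ldots,p_m$.  For
$a,b\geq0$ put
\[
V_{a,b}=U^a\cdot S_b\ \subset\ S_{aw+b}\otimes P_a ,
\]
where $U^a$ is the span of the products of $a$ elements of $U$.  We say that
$V_{a,b}$ is {\em full} if it equals $S_{aw+b}\otimes P_a$.

Let $R=K[x_0,x_1,x_2,u_1,\ldots,u_m]$, with all variables of degree one, and
let $R_{a,b}$ be the span of the monomials of degree $a$ in the $u_l$ and
degree $b$ in the $x_l$.  The ring map $\pi:R\rightarrow S\otimes P$ given by
$\pi(x_l)=x_l$ and $\pi(u_l)=p_l$ sends $R_{a,b}$ onto $V_{a,b}$.  Given
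$0\leq k\leq e$ and a linear map
$\varphi:S_{kw+e-k}\otimes P_k\rightarrow K$, define $\Phi$ on $R_e$ to be
$\varphi\circ\pi$ on $R_{k,e-k}$ and zero on the other bigraded pieces.  If
$\Phi\neq0$ we set $A(U,k,e,\varphi)=A_\Phi$.
\end{Def}

The pairing defined by $\Phi$ splits according to bidegree.  Hence for
$k\leq j\leq e-k$ we have
\begin{equation}\label{rank sum}
h_j\big(A(U,k,e,\varphi)\big)=\sum_{a+a'=k}
\rank\big(V_{a,\,j-a}\times V_{a',\,e-j-a'}
\stackrel{\varphi}{\longrightarrow}K\big).
\end{equation}
In our applications the right hand side will be visibly non-zero, so the
condition $\Phi\neq0$ will hold automatically.

Finally, we state the result with which ours should be compared.

\begin{Thm}\label{MNZ thm}\textup{(\cite{MNZ}, Corollary 2.7)}
Every Gorenstein $h$-vector of codimension $r$ and socle degree
\[
e>\frac{(i+1)(i+2)\cdots(i+r-1)}{(i+3)\,(r-1)!}+\frac32\,i
\]
satisfies $h_0\leq h_1\leq\cdots\leq h_{i+1}$.
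\end{Thm}

For $r\geq4$ the right hand side is at most $(i+r)^{r-2}$.  This gives the
bound $\tau(r,e)\geq e^{1/(r-2)}-r$ quoted in the introduction.

\section{Early descents in codimension six}\label{six sect}

In this section we take $s=1$, so that we may set $y_1=1$ and ignore $P$.  The
linear system will consist of three pure powers.

\begin{Prop}\label{peaks}
Let $v\geq3$, $k$ and $e\geq v$ be positive integers such that
$kv(v-1)\geq e^2$ and $kv+e$ is even.  Put $M=(kv+e)/2$.  Let $j_0$ be an
integer with $k+2v<j_0\leq e/2-1$.  Then there is a Gorenstein $h$-vector of
socle degree $e$ and codimension at most six such that
\[
h_{j-1}<h_j>h_{j+1}
\]
for every $j\equiv M \pmod v$ with $j_0\leq j\leq e/2-1$.
\end{Prop}

\begin{proof}
Let $w=v+1$ and $U=\langle x_0^w,x_1^w,x_2^w\rangle$.  We first observe that
$V_{a,b}$ is full for $b\geq 2v$.  Indeed, if
$x_0^{\alpha_0}x_1^{\alpha_1}x_2^{\alpha_2}$ has degree $aw+b$, then
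\[
\sum_l\lfloor\alpha_l/w\rfloor\ \geq\ \frac{aw+b-3v}{w}\ \geq\ a-\frac vw\ >\ a-1 ,
\]
so this monomial is divisible by a monomial of $U^a$.

Note that $kw+e-k=2M$.  Let $\varphi:S_{2M}\rightarrow K$ be general, and let
$h$ be the $h$-vector of $A(U,k,e,\varphi)$.  By Lemma \ref{pairing}, the
pairing $S_d\times S_{2M-d}\rightarrow K$ has rank
\[
f(d)=\binom{M-|d-M|+2}{2}
\]
for $0\leq d\leq 2M$.  If $k+2v\leq j\leq e-k-2v$ then all the spaces occurring
in (\ref{rank sum}) are full.  Therefore
\begin{equation}\label{tent}
h_j=\sum_{a=0}^k f(av+j) \qquad \hbox{for } k+2v\leq j\leq e-k-2v.
\end{equation}

Now let $j$ be as in the statement, so that (\ref{tent}) applies to $j-1$, $j$
and $j+1$.  Put
\[
p=\frac{M-j}{v},\qquad p'=k-p=\frac{M-e+j}{v},\qquad
\delta=p-p'=\frac{e-2j}{v}.
\]
These are integers.  We have $\delta>0$, and $p'\geq0$ because $kv\geq e$ gives
$M\geq e$.  The arguments $av+j$ in (\ref{tent}) are the numbers $M+lv$ with
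$-p\leq l\leq p'$.  Hence
\begin{align*}
h_{j+1}-h_j&=\sum_{l=1}^{p}(M+2-lv)-\sum_{l=0}^{p'}(M+1-lv)\\
&=-(M+1)+p'+\sum_{l=p'+1}^{p}(M+2-lv).
\end{align*}
The last sum is an arithmetic progression with $\delta$ terms, running from
$e-j+2-v$ down to $j+2$.  Since $2p'=k-\delta$, we obtain
\[
2(h_{j+1}-h_j)=-k(v-1)-e-2+\delta(e+3-v).
\]
This is negative, because $\delta(e+3-v)\leq e^2/v\leq k(v-1)$.  In the same
way,
\begin{align*}
h_j-h_{j-1}&=\sum_{l=0}^{p}(M+1-lv)-\sum_{l=1}^{p'}(M+2-lv)\\
&=(M+1-p')+\sum_{l=p'+1}^{p}(M+1-lv),
\end{align*}
and every term on the right is positive.
\end{proof}

\begin{Thm}\label{six}
For all $r\geq6$ and $e\geq600$ we have $\tau(r,e)<4e^{2/3}+12$.
\end{Thm}

\begin{proof}
Let $v$ be the least odd integer with $v\geq e^{2/3}+1$, and choose
$k\in\{v-1,v\}$ with the same parity as $e$.  Then $kv+e$ is even and
$kv(v-1)\geq(v-1)^3\geq e^2$.  There is an integer $j\equiv M\pmod v$ with
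\[
k+2v<j\leq k+3v\leq 4v<4e^{2/3}+12 ,
\]
and $4e^{2/3}+12\leq e/2-1$ for $e\geq600$.  The result follows from
Proposition \ref{peaks} and Remark \ref{pad}.
\end{proof}

\begin{Ex}
Let $r=6$ and $e=10^6$.  Theorem \ref{MNZ thm} shows that every such
$h$-vector is non-decreasing through degree $102$.  In the proof above we have
$v=10001$, $k=10000$ and $M=50505000$.  We get an $h$-vector with a strict local
maximum in degree $39954$, which is less than four percent of the socle degree.
It has another one every $10001$ degrees from there to the middle.
\end{Ex}

\section{Small linear systems on a product of projective spaces}
\label{generation sect}

In section \ref{six sect} the twist $w$ had to be smaller than the degree in
which we wanted a descent, because $V_{a,b}$ was only known to be full for
$b\geq 2w-2$.  In this section we construct systems $U$ for which $V_{a,b}$ is
full for all $b\geq0$, as soon as $a$ exceeds a small power of $w$.

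By the {\em class} of a monomial $x_0^{\alpha_0}x_1^{\alpha_1}x_2^{\alpha_2}$
we mean the image of $(\alpha_1,\alpha_2)$ in the group
$\Lambda=(\bbz/w\bbz)^2$.  If two monomials have degrees divisible by $w$ and
have the same class, then all three of their exponents are congruent modulo
$w$.  We start by finding a few monomials whose short products reach every
class, even after $s-1$ of the monomials have been discarded.

\begin{Lem}\label{digits}
Let $s\geq2$ and let $w\geq17$ be a prime.  There exist monomials
$\mu_1,\ldots,\mu_{3s-1}\in S_w$ and a positive integer $q\leq16s\,w^{1/s}$
with the following property.  For every subset $J\subset\{1,\ldots,3s-1\}$ with
$|J|=2s$, every element of $\Lambda$ is the class of a product
$\prod_{l\in J}\mu_l^{\alpha_l}$ with $\alpha_l\geq0$ and
$\sum\alpha_l\leq q$.
\end{Lem}

\begin{proof}
Let $g=\lceil3w^{1/s}\rceil$ and $N=g^{2s}$.  Then $g\leq4w^{1/s}\leq w$ and
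$N\geq9^sw^2$.  Choose $\gamma_1,\ldots,\gamma_{3s-1}\in\Lambda$ independently
and uniformly at random.

Fix a subset $J$ with $2s$ elements.  For $\gamma\in\Lambda$, let
$\rho(\gamma)$ be the number of $\alpha\in\{0,\ldots,g-1\}^J$ such that
$\sum_{l\in J}\alpha_l\gamma_l=\gamma$.  Let $\Sigma_J$ be the set of $\gamma$
with $\rho(\gamma)>0$.  Since $w$ is prime and $g\leq w$, two distinct vectors
$\alpha$ give the same sum with probability $w^{-2}$.  So the random variable
\[
Y=\sum_{\gamma\in\Lambda}\rho(\gamma)^2-\frac{N^2}{w^2}
\]
has expectation $N+N(N-1)/w^2-N^2/w^2\leq N$.  It is non-negative by the
Cauchy--Schwarz inequality.  By Markov's inequality, the event
$Y\geq N^2/w^2$ has probability at most $w^2/N\leq9^{-s}$.  Outside this event,
another application of Cauchy--Schwarz gives
\[
|\Sigma_J|\ \geq\ \frac{N^2}{\sum_\gamma\rho(\gamma)^2}\ >\ \frac{w^2}{2}.
\]
There are fewer than $2^{3s}<9^s$ subsets $J$.  Hence we can fix the $\gamma_l$
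so that $|\Sigma_J|>|\Lambda|/2$ for all $J$ simultaneously.

Replacing one $\gamma_l$ by $-\gamma_l$ changes each $\Sigma_J$ at most by a
translation, as one sees by replacing $\alpha_l$ with $g-1-\alpha_l$.
Moreover, at least one of $\pm\gamma_l$ is the class of a monomial of degree
$w$.  Indeed, let $\gamma_l$ be represented by $(b,c)$ with $0\leq b,c<w$.
Then either $b+c\leq w$ or $(w-b)+(w-c)<w$.  So we may assume that each
$\gamma_l$ is the class of a monomial $\mu_l\in S_w$.

Finally, for any $\gamma\in\Lambda$ the sets $\Sigma_J$ and $\gamma-\Sigma_J$
must meet.  Thus $\Sigma_J+\Sigma_J=\Lambda$, and we may take $q=4sg$.
\end{proof}

The following is the main result of this section.

\begin{Prop}\label{generation}
Let $s\geq2$ and let $w\geq17$ be a prime.  There is a subspace
$U\subset S_w\otimes P_1$ with $\dim U\leq18s-3$ such that
\[
U^a=S_{aw}\otimes P_a \qquad \hbox{for all } a\geq16s(s+9)\,w^{1/s}.
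\]
Consequently $V_{a,b}$ is full for these $a$ and for all $b\geq0$.
\end{Prop}

\begin{proof}
Let $\mu_l$ and $q$ be as in Lemma \ref{digits}.  Choose linear forms
$\lambda_1,\ldots,\lambda_{3s-1}\in P_1$, any $s$ of which are linearly
independent.  Let $U_0$ be the span of the $6s-1$ elements
\[
x_n^w\,y_l\quad(0\leq n\leq2,\ 1\leq l\leq s),\qquad\qquad
\mu_l\lambda_l\quad(1\leq l\leq3s-1).
\]
Let $a\geq(s+9)q$.  We first claim that
\begin{equation}\label{conductor}
U_0^a\ \supset\ (x_0x_1x_2)^{qw}\,S_{(a-3q)w}\otimes P_a .
\end{equation}

Let $\nu\in S_{aw}$ be a monomial divisible by $(x_0x_1x_2)^{qw}$.  For each
subset $J$ with $2s$ elements, choose an exponent vector $\alpha=\alpha(J)$,
supported on $J$ and with $|\alpha|\leq q$, such that
$\mu^\alpha=\prod\mu_l^{\alpha_l}$ has the same class as $\nu$.  Since
$\deg\mu^\alpha\leq qw$, the monomial $\mu^\alpha$ divides $\nu$.  All
exponents of the quotient are divisible by $w$, so $\nu/\mu^\alpha$ is a
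monomial of degree $a-|\alpha|$ in $x_0^w,x_1^w,x_2^w$.  The products of the
elements $x_n^wy_l$ therefore show that
\[
(\nu/\mu^\alpha)\otimes P_{a-|\alpha|}\ \subset\ U_0^{a-|\alpha|}.
\]
Multiplying by $\prod(\mu_l\lambda_l)^{\alpha_l}$, we get
$\nu\otimes\lambda^{\alpha}P_{a-|\alpha|}\subset U_0^a$.  As $J$ varies, this
gives
\[
\nu\otimes\mathfrak a_a\ \subset\ U_0^a,
\]
where $\mathfrak a\subset P$ is the ideal generated by all the products
$\lambda^{\alpha(J)}$.

At any point of $\bbp^{s-1}$, over the algebraic closure of $K$, at most $s-1$
of the $\lambda_l$ vanish.  So there is a subset $J$ with $2s$ elements such
that $\lambda^{\alpha(J)}$ does not vanish at that point.  Thus $\mathfrak a$
has no zeros in $\bbp^{s-1}$.  It is generated in degrees at most $q$, so it
contains a regular sequence of $s$ forms of degree $q$.  Hence
$\mathfrak a_a=P_a$, because $a>s(q-1)$.  This proves (\ref{conductor}).

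It remains to remove the factor $(x_0x_1x_2)^{qw}$.  Choose nine linear forms
in $S$, any three of which are independent, and divide them into three bases of
$S_1$.  Let $T_1,T_2,T_3$ be the products of the elements of these bases.
Carry out the above construction with each basis in place of $x_0,x_1,x_2$, and
let $U$ be the sum of the three resulting spaces.  Then $\dim U\leq3(6s-1)$,
and by (\ref{conductor})
\[
U^a\ \supset\ \big(T_1^{qw},T_2^{qw},T_3^{qw}\big)_{aw}\otimes P_a .
\]
The cubics $T_1,T_2,T_3$ have no common zero in $\bbp^2$, so their $qw$-th
powers form a regular sequence of forms of degree $3qw$.  The ideal that they
generate contains all forms of degree at least $9qw-2$, and in particular it
contains $S_{aw}$.  Since $(s+9)q\leq16s(s+9)w^{1/s}$, the proof is complete.
\end{proof}

\section{Application to the Hilbert functions of Gorenstein algebras}
\label{main sect}

We now use Proposition \ref{generation} to build a Gorenstein algebra whose
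$h$-vector is very close to a convex parabola in almost all degrees.  We will
then add a second algebra that cancels the parabola and leaves any pattern that
we choose.

\begin{Prop}\label{parabola}
Let $U\subset S_w\otimes P_1$, and let $a_0\geq1$ be an integer such that
$U^a=S_{aw}\otimes P_a$ for all $a\geq a_0$.  Let $t\geq a_0$ and
$4t\leq e\leq w$.  Put
\[
G=\binom{t+s-1}{s},\qquad E=a_0^s\,(a_0w+2)^2 .
\]
Then for general $\varphi$, the $h$-vector of $A(U,2t-1,e,\varphi)$ satisfies
\[
\big|\,h_j-h_{j+1}-G\,(e-2j-1)\,\big|\ \leq\ 2E
\qquad\hbox{for } 2t-1\leq j\leq e/2-1 .
\]
\end{Prop}

\begin{proof}
Let $2t-1\leq j\leq e-2t+1$, and consider a term of (\ref{rank sum}), so that
$a+a'=2t-1$.  Exactly one of $a,a'$ is less than $t$.  Suppose that it is $a$.
Then $a'\geq t\geq a_0$, so $V_{a',\,e-j-a'}$ is full.  Since $a'\geq a+1$ and
$w\geq e$, we also have
\[
a'w+(e-j-a')\ \geq\ aw+w\ \geq\ aw+(j-a).
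\]
By Lemma \ref{pairing}, for general $\varphi$ the rank of this term is
$\dim V_{a,\,j-a}$.  Symmetrically, if $a'<t$ then the rank is
$\dim V_{a',\,e-j-a'}$.  Only finitely many open conditions on $\varphi$ are
involved, so we obtain
\begin{equation}\label{double}
h_j=B(j)+B(e-j),\qquad\hbox{where } B(j)=\sum_{a=0}^{t-1}\dim V_{a,\,j-a}.
\end{equation}

We compare $B(j)$ with
\[
Q(j)=\sum_{a=0}^{t-1}\dim\big(S_{aw+j-a}\otimes P_a\big)
=\sum_{a=0}^{t-1}\binom{a+s-1}{s-1}\binom{a(w-1)+j+2}{2}.
\]
The terms with $a\geq a_0$ in the two sums agree.  For $a<a_0$ and
$j\leq e\leq w$ we have $a(w-1)+j\leq a_0w$.  Hence, for $t\leq j\leq e$,
\begin{equation}\label{error}
0\ \leq\ Q(j)-B(j)\ \leq\ \binom{a_0+s-1}{s}\binom{a_0w+2}{2}\ \leq\ E .
\end{equation}
Now $Q$ is a quadratic polynomial in $j$ with leading coefficient $G/2$.
Therefore $Q(j)+Q(e-j)$ differs from $G\,(j-e/2)^2$ by a constant.  The result
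follows from (\ref{double}), (\ref{error}) and the identity
$(j-e/2)^2-(j+1-e/2)^2=e-2j-1$.
\end{proof}

We are ready for our main theorem.

\begin{Thm}\label{main}
Let $s\geq5$ and $r\geq20s$, and let $e$ be sufficiently large in terms of $s$.
For each integer $j$ in the range
\begin{equation}\label{range}
e^{4/s}\leq j\leq e/2-1
\end{equation}
choose an integer $\varepsilon_j$ with $|\varepsilon_j|\leq e^3$.  Then there
is an Artinian Gorenstein algebra $A$ of codimension $r$ and socle degree $e$
such that, for all $j$ in this range,
\begin{enumerate}
\item[(a)] $h_{j+1}(A)-h_j(A)=\varepsilon_j$;
\item[(b)] there is no linear form $L$ for which
$\times L:A_j\rightarrow A_{j+1}$ is injective.
\end{enumerate}
\end{Thm}

\begin{proof}
All implied constants below depend only on $s$.  By Bertrand's postulate we may
choose a prime $w$ with $e\leq w\leq2e$.  Let $U$ be given by Proposition
\ref{generation}, and put
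\[
a_0=\lceil16s(s+9)w^{1/s}\rceil,\qquad i=\lceil e^{4/s}\rceil,\qquad
t=\lfloor i/2\rfloor .
\]
Then $a_0=O(e^{1/s})$, so for large $e$ we have $t\geq a_0$ and $4t\leq e$.
Thus Proposition \ref{parabola} applies.  Let $A'$ be the algebra that it
provides.  Its codimension is at most $3+\dim U\leq18s$.

Since $t^s/s!\leq G\leq t^s$, the number $G$ has order $e^4$, and $G\leq e^4$.
On the other hand, $E=O(e^{3+2/s})=o(e^4)$.  So for large $e$ we have
\begin{equation}\label{dominant}
G\ \geq\ 2E+e^3 .
\end{equation}
For $j$ in the range (\ref{range}), that is, for
$i\leq j\leq\lfloor e/2\rfloor-1$, define
\[
c_{j+1}=h_j(A')-h_{j+1}(A')+\varepsilon_j .
\]
By Proposition \ref{parabola} and (\ref{dominant}),
\[
\big|\,c_{j+1}-G\,(e-2j-1)\,\big|\ \leq\ G .
\]
The numbers $G(e-2j-1)$ are at least $G$, and they drop by $2G$ at each step.
Therefore
\begin{equation}\label{monotone}
e^5\ \geq\ Ge\ \geq\ c_{i+1}\ \geq\ c_{i+2}\ \geq\ \cdots\ \geq\
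c_{\lfloor e/2\rfloor}\ \geq\ 0 .
\end{equation}

Let $n=2s-1$.  We complete the sequence by setting $c_j=\binom{n+j-1}{j}$ for
$j\leq i$ and $c_j=0$ for $j>e/2$.  Since $s\geq5$, for large $e$ we have
\[
\binom{n+i}{i+1}\ \geq\ \frac{i^{\,n-1}}{(n-1)!}\ \geq\
\frac{e^{8-8/s}}{(2s-2)!}\ \geq\ e^5 .
\]
Together with (\ref{monotone}), this shows that $(c_j)$ satisfies
(\ref{macaulay}), so it is an $O$-sequence.  By Lemma \ref{points} there is an
Artinian Gorenstein algebra $A''$, of socle degree $e$ and codimension $2s$,
with $h_{j+1}(A'')-h_j(A'')=c_{j+1}$ for all $j\leq e/2-1$.

By Lemma \ref{sum}, the algebra $A'\#A''$ has codimension at most $20s$ and
satisfies (a).  Using Remark \ref{pad}, we raise the codimension to exactly
$r$, and we call the result $A$.

For (b), note that $h_j(A')-h_{j+1}(A')\geq G-2E>0$ in the range
(\ref{range}).  So every linear form of $A'$ has a non-zero kernel on $A'_j$.
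By the last assertion of Lemma \ref{sum}, the same is true for $A$.
\end{proof}

\begin{Coro}\label{main r}
Let $r>100$ and let $e$ be sufficiently large in terms of $r$.  Then the
conclusions of Theorem \ref{main} hold in the range
$e^{100/r}\leq j\leq e/2-1$.
\end{Coro}

\begin{proof}
Take $s=\lfloor r/20\rfloor$.  Then $s\geq5$ and
$4/s\leq80/(r-19)<100/r$.
\end{proof}

Next we return to the question of how long a Gorenstein $h$-vector must keep
increasing.

\begin{Coro}\label{threshold}
Let $r>100$.
\begin{enumerate}
\item[(a)] For all sufficiently large $e$,
\[
e^{1/(r-2)}-r\ \leq\ \tau(r,e)\ \leq\ e^{100/r}+1 .
\]
\item[(b)] Let $e_0(r,i)$ be the least integer such that every Gorenstein
$h$-vector of codimension $r$ and socle degree $e\geq e_0(r,i)$ satisfies
$h_0\leq\cdots\leq h_{i+1}$.  Then for all sufficiently large $i$,
\[
i^{\,r/100}\ <\ e_0(r,i)\ \leq\ (i+r)^{r-2}+1 .
\]
\end{enumerate}
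\end{Coro}

\begin{proof}
The lower bound in (a) and the upper bound in (b) come from Theorem
\ref{MNZ thm}.  For the other two bounds, apply Corollary \ref{main r} with all
$\varepsilon_j=-1$.  In (b) we take $e=\lfloor i^{\,r/100}\rfloor$, so that
$e^{100/r}\leq i\leq e/2-1$ for large $i$.
\end{proof}

\begin{Coro}\label{order}
Let $r>100$ and let $e$ be sufficiently large.  Choose real numbers $z_j$ for
$e^{100/r}\leq j\leq e/2$.  Then there is a Gorenstein $h$-vector of
codimension $r$ and socle degree $e$ such that, for all $j,j'$ in this range,
\[
h_j<h_{j'}\quad\hbox{if and only if}\quad z_j<z_{j'} .
\]
\end{Coro}

\begin{proof}
Without changing their relative order, we may assume that the $z_j$ are
integers between $0$ and $e$.  Now apply Corollary \ref{main r} with
$\varepsilon_j=z_{j+1}-z_j$.
\end{proof}

\begin{Remk}
Taking the $z_j$ to be alternately $0$ and $1$, and using symmetry, we get a
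Gorenstein $h$-vector of codimension $r$ with $e/2-O(e^{100/r})$ strict local
minima.  No sequence of length $e+1$ has more than $e/2$ of them away from its
ends.  So in fixed codimension the number of valleys is not only unbounded, as
in \cite{Bo}, but asymptotically as large as it could possibly be.
\end{Remk}

\section{Long flats and the Weak Lefschetz Property}\label{WLP sect}

Recall that an Artinian graded algebra $A$ has the {\em Weak Lefschetz
Property} (WLP) if, for a general linear form $L$, the map
$\times L:A_j\rightarrow A_{j+1}$ has maximal rank for all $j$.  For a
Gorenstein algebra $R/I$ of codimension three, a flat stretch at the top of the
$h$-vector has a geometric explanation.  Iarrobino and Kanev showed that if the
maximal value $N$ is taken three times, then $I$ contains the ideal of a
zero-dimensional scheme of degree $N$ (\cite{IK}, Chapter 5), and WLP follows
from this.  Our last result shows that in large fixed codimension nothing of
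the kind is true, even for a flat that occupies almost all degrees.

\begin{Coro}\label{flat}
Let $r>100$, let $e$ be sufficiently large, and put
$i=\lceil e^{100/r}\rceil$.  There is an Artinian Gorenstein algebra $A=R/I$ of
codimension $r$ and socle degree $e$ such that
\begin{enumerate}
\item[(a)] $h_i=h_{i+1}=\cdots=h_{e-i}$;
\item[(b)] for every linear form $L$ and every $j$ with $i\leq j\leq e/2-1$,
the map $\times L:A_j\rightarrow A_{j+1}$ is neither injective nor surjective;
\item[(c)] $I$ does not contain the saturated ideal of any zero-dimensional
scheme of degree at most $h_i$.
\end{enumerate}
\end{Coro}

\begin{proof}
Apply Corollary \ref{main r} with all $\varepsilon_j=0$.  Then (a) follows from
the symmetry of the $h$-vector, and (b) follows from Theorem \ref{main}(b).

Suppose that $I_Z\subset I$, where $Z$ is a zero-dimensional scheme with
$\deg Z\leq h_i$.  For $j=i$ and $j=i+1$ we have
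\[
h_i=\dim A_j\ \leq\ \dim(R/I_Z)_j\ \leq\ \deg Z\ \leq\ h_i ,
\]
so $A$ and $R/I_Z$ agree in these two degrees.  A general linear form is a
non-zerodivisor on $R/I_Z$, so it is injective from $A_i$ to $A_{i+1}$.  This
contradicts (b), and proves (c).
\end{proof}

\begin{Remk}
We close with two questions that our methods do not answer.  By Corollary
\ref{threshold}, for $r>100$ the upper and lower limits of
$\log\tau(r,e)/\log e$, as $e\rightarrow\infty$, lie between $1/(r-2)$ and
$100/r$.  We do not know whether they agree, or what their values are.  Also,
Theorem \ref{six} uses three variables for $\bbp^2$ and three more for a
base point free linear system on it.  We do not know whether $\tau(5,e)=o(e)$.
\end{Remk}

\end{document}
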